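\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\Pd}{\mathcal P}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The corrected DLSS equation on the real line]{Long time asymptotics of the corrected
Derrida-Lebowitz-Speer-Spohn equation on the real line: convergence to Airy profiles and
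failure of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the corrected Derrida-Lebowitz-Speer-Spohn equation on
the real line, a problem posed by Bordenave, Germain and Trogdon. For every initial probability
density there is a unique global weak solution. It spreads on the scale $t^{1/3}$ and, after
rescaling, converges in the Hellinger distance and in the $L^1$-norm. The limit is the fourth
power of the Airy function multiplied by a monotone step function which jumps only at the zeros
of the Airy function. In particular, the limit is never the conjectured Tracy-Widom density.
Nor is it universal: the attained limits are dense among all profiles of this form, and for
generic initial data the limit has infinitely many humps. The proofs compare the equation with
an obstacle problem for the linear Airy equation.
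\end{abstract}
\maketitle

\section{Introduction}
Mass preserving diffusion equations of higher order, posed on the whole space, usually forget
their initial data. Solutions of the thin-film equation with linear mobility approach the source
type solution \cite{CaTo02}, and solutions of the quantum drift-diffusion equation approach a
spreading Gaussian \cite{GST09,MMS09}. Such results rest on an exact scaling invariance and on an
entropy which is minimized by the self-similar profile. Both tools may be lost when a dispersive
term of lower order is added, because on large scales this term dominates the diffusion.

Our subject is an equation of the latter kind,
\begin{equation}\label{eq:dlss}
\pa_t u=-\frac12\big(u(\log u)_{xx}\big)_{xx}+2\delta\big(u^{3/4}(u^{1/4})_{xx}\big)_x\,,
\qquad x\in\R\,,\ t>0\,,
\end{equation}
with $\delta\neq0$. It goes back to the work of Derrida, Lebowitz, Speer and Spohn (DLSS) on the
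anchored Toom interface \cite{DLSS91A,DLSS91B}. The unknown $u(t,\cdot)$ approximates the law of
the interface fluctuation at distance $t$ from the anchor. For unbiased noise these authors
obtained \eqref{eq:dlss} with $\delta=0$. For biased noise they obtained the third-order term
alone, and formally arrived at fluctuations of order $t^{1/3}$ distributed like the fourth power
of the Airy function cut off at its first zero. Bordenave, Germain and Trogdon \cite{BGT15}
carried the expansion one order further and found the \emph{corrected DLSS equation}
\eqref{eq:dlss}. They suggested that the dissipative correction might drive all solutions to a
universal profile, and left the identification of the profile on the line open. In view of the
prediction of \cite{BFLS14} for the spin system, they conjectured in \cite[Section 3]{BGT15} that
it is the GOE Tracy-Widom density \cite{TrWi96}. Their computations, on the other hand, pointed
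to an unknown profile which is close to that density but distinct from it.

For $\delta=0$ the theory is well developed. Local classical solutions were constructed in
\cite{BLS94} and global weak solutions in \cite{JuPi00,JuMa08,GST09}, while uniqueness is due to
Fischer \cite{Fis13}. Recently Matthes, Savar\'e and Schlichting \cite{MSS26} showed that on
bounded convex domains the equation generates a canonical contraction semigroup in the Hellinger
distance. For $\delta\neq0$ the rigorous results known to us on large times concern relaxation
to a constant. Bae and Granero-Belinch\'on \cite{BaGr19} treated small perturbations of constants.
Bukal \cite{Buk20} constructed global weak solutions on the torus for general data and proved
their exponential convergence in the Hellinger distance. In these results the third-order term
has no influence on the limit. On the line it determines the limit, and it cannot simply be kept
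alone: $\sqrt u$ would then solve the linear Airy equation, which does not preserve nonnegativity.

Like \cite{Buk20}, we work with the Hellinger distance, that is, with the $L^2$ distance between
square roots. For positive solutions $v=\sqrt u$ satisfies
\begin{equation}\label{eq:sqrt}
\pa_tv-\frac\delta2v_{xxx}+\frac12\Big(v_{xxxx}-\frac{v_{xx}^2}{v}\Big)=0\,,
\qquad\text{where}\qquad v_{xxxx}-\frac{v_{xx}^2}{v}=\min_{b\in\R}\,(\pa_x^2-b)^2v\,.
\end{equation}
Let $\Pd$ be the set of probability densities on $\R$. The $L^1$ and the Hellinger distance
induce the same topology on $\Pd$, and both are complete. We call $u\in C([0,\infty);\Pd)$ a
\emph{weak solution} of \eqref{eq:dlss} if $v=\sqrt u$ satisfies
\begin{equation}\label{eq:weak}
\pa_tv-\frac\delta2v_{xxx}+\frac12(\pa_x^2-b)^2v\geq0
\quad\text{in }\mathcal D'((0,\infty)\times\R)\quad\text{for every }b\in\R\,.
\end{equation}
This covers all curves in $C([0,\infty);\Pd)$ which solve \eqref{eq:sqrt} classically or in the
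distributional sense used in \cite{Fis13,Buk20}. The idea of characterizing solutions by a
one-sided inequality together with conservation of mass appears, for $\delta=0$, in
\cite{MSS26}. The first result is preparatory.

\begin{theorem}\label{tm:exist}
For every $u_0\in\Pd$ there is a unique weak solution $u$ with $u(0)=u_0$. The function
$v=\sqrt u$ belongs to $L^2_{\rm loc}((0,\infty);H^3(\R))$, and \eqref{eq:dlss} holds in the sense
of distributions in the form
\[
\pa_tu=-\big(vv_{xx}-v_x^2\big)_{xx}+\delta\big(vv_{xx}-\tfrac12v_x^2\big)_x\,.
\]
The Hellinger distance between two weak solutions is nonincreasing.
\end{theorem}

Let $0>\alpha_1>\alpha_2>\dots$ be the zeros of the Airy function $\Ai$, and put
$\alpha_0=+\infty$. By an \emph{Airy profile} we mean a probability density of the form
\begin{equation}\label{eq:profile}
U(z)=\Ai(z)^4\sum_{k=1}^\infty m_k\one_{(\alpha_k,\alpha_{k-1})}(z)\,,
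\qquad m_1\geq m_2\geq\dots\geq0\,.
\end{equation}
The profile of Derrida, Lebowitz, Speer and Spohn is the one with $m_2=0$. Our main result reads
as follows.

\begin{theorem}\label{tm:main}
Let $\delta\neq0$ and $\ell(t)=-(6\delta t)^{1/3}$, with the real cube root. For every
$u_0\in\Pd$ there is an Airy profile $U=U[u_0]$ such that the weak solution satisfies
\[
\lim_{t\to\infty}\int_\R\Big|\,u(t,x)-\frac1{|\ell(t)|}\,U\Big(\frac{x}{\ell(t)}\Big)\Big|\,\dd x=0\,.
\]
\end{theorem}

No regularity, entropy or moment condition is imposed on $u_0$. An Airy profile is continuous and
has zeros, whereas the Tracy-Widom density is positive. Hence the conjecture of \cite{BGT15}
fails for every initial datum. By the convergence of types theorem, no other centering or scaling
can restore it. One might still expect the dissipation to select the profile with one hump. The
next theorem shows that it does not.

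\begin{theorem}\label{tm:nonuniv}
The map $u_0\mapsto U[u_0]$ is $1$-Lipschitz in the Hellinger distance, and
\begin{enumerate}[\rm(i)]
\item its range is dense in the set of all Airy profiles;
\item for every $k\geq1$, the data for which $m_k>0$ form an open and dense subset of $\Pd$.
\end{enumerate}
In particular, the data attracted by the profile with one hump form a closed nowhere dense set,
and for a dense $G_\delta$ set of data all the weights $m_k$ are positive.
\end{theorem}

\begin{remark}
These are statements about equation \eqref{eq:dlss}, which is derived from the spin system by an
uncontrolled closure. They do not contradict the Tracy-Widom prediction of \cite{BFLS14} for the
spin system itself. We do not know whether there is any datum with $m_2=0$.
\end{remark}

Let us describe the proofs. On the scale $t^{1/3}$ the fourth-order term carries the small factor
$t^{-1/3}$. It survives in the limit only as the constraint $v\geq0$, so the limit equation is an
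obstacle problem for the Airy equation. Square roots of Airy profiles give self-similar solutions
of this problem. The main difficulty is compactness: under the linear Airy flow all of the $L^2$
mass leaves the region $|x|\lesssim t^{1/3}$. We show by a Sturm comparison argument that a
nonnegative function cannot carry an outward mass flux over more than one wavelength. This
confines the mass. The same argument improves the parabolic decay $t^{-1/2}$ of the Fisher
information to $t^{-2/3}$, up to a logarithm, which makes the errors caused by the fourth-order
term summable over dyadic time intervals. The summability is also the reason why the limit
remembers the initial datum.

Section \ref{sec:formal} collects the dissipation identities and the self-similar structure, and
Section \ref{sec:wp} contains the proof of Theorem \ref{tm:exist}. The obstacle problem is
analyzed in Section \ref{sec:airy}. Theorems \ref{tm:main} and \ref{tm:nonuniv} are proved in
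Section \ref{sec:ltb}.

\section{Dissipation identities and self-similar structure}\label{sec:formal}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2$, and
$L^2_+$ for the cone of nonnegative functions in $L^2(\R)$. We set $r_\pm=\max(\pm r,0)$. Primes
denote derivatives in space. The substitution $\tilde x=-\delta x$, $\tilde t=\delta^4t/2$ turns
\eqref{eq:sqrt} into the case $\eps=1$ of
\begin{equation}\label{eq:eps}
\pa_tv+\B v=0\,,\qquad \B v=v'''+\eps\Big(v''''-\frac{(v'')^2}{v}\Big)\,,
\end{equation}
and it turns $x/\ell(t)$ into $\tilde x/(12\tilde t)^{1/3}$. From now on we work with
\eqref{eq:eps} and omit the tildes. The equation is homogeneous of degree one, so we need not
normalize $\|v\|$.

\subsection{Dissipation estimates}
The first identity below is the monotonicity found in \cite{JuPi01}. The estimate for the Fisher
information $\|v'\|^2$ is also known, see \cite{DGJ06,BGT15,Buk20}. We include the short proof.

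\begin{lemma}\label{lem:formal}
Smooth positive functions $v,w$ on a circle satisfy $\la\B v,v\ra=0$ and
\[
\la\B v-\B w,v-w\ra=\eps\int vw\Big(\frac{v''}v-\frac{w''}w\Big)^2\dd x\,,
\qquad -\la\B v,v''\ra\geq\frac\eps6\|v'''\|^2\,.
\]
\end{lemma}
\begin{proof}
The identities follow by integration by parts. Put $X=v'''$, $Y=v'v''/v$ and $Z=(v')^3/v^2$.
Integrating $(v'(v'')^2/v)'=(v'')^3/v+2XY-Y^2$ we find $-\la\B v,v''\ra=\eps\|X-Y\|^2$. Next,
\[
\big((v')^5/v^3\big)'=5YZ-3Z^2\,,\qquad \big((v')^3v''/v^2\big)'=3Y^2+XZ-2YZ\,.
\]
The first formula gives $\|Z\|\leq\frac53\|Y\|$. The second gives
$3\|Y\|^2=\la Y,Z\ra-\la X-Y,Z\ra$, and hence $\|Y\|\leq\frac54\|X-Y\|$. Thus
$\|X\|^2\leq\frac{81}{16}\|X-Y\|^2\leq6\|X-Y\|^2$.
\end{proof}

\subsection{Self-similar variables and Airy profiles}
Let $(D_\lambda v)(y)=\lambda^{1/2}v(\lambda y)$. These dilations form a strongly continuous
unitary group on $L^2(\R)$. We use the variables
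\begin{equation}\label{eq:ss}
f(s)=D_{\lambda(t)}v(t)\,,\qquad \lambda(t)=(3t)^{1/3}=e^s\,,
\end{equation}
in which \eqref{eq:eps} becomes
\[
f_s+Lf+\eps e^{-s}\Big(f''''-\frac{(f'')^2}f\Big)=0\,,\qquad Lf=f'''-yf'-\tfrac12f\,.
\]
The operator $L$ is skew-symmetric. It has a mass flux $\Phi$, given by
\begin{equation}\label{eq:flux}
\Phi[f]=2ff''-(f')^2-yf^2=(f^2)''-3(f')^2-yf^2\,,\qquad \Phi[f]'=2fLf\,.
\end{equation}
For a square we have
\begin{equation}\label{eq:fluxz}
\Phi[z^2]=4z^3\Big(z''-\frac y4z\Big)\,.
\end{equation}

Put $a(y)=\Ai(4^{-1/3}y)$ and $A=a^2$. Then $a''=ya/4$, $\Phi[A]=0$ and $LA=0$. Let
\[
y_k=4^{1/3}\alpha_k\,,\qquad I_k=(y_k,y_{k-1})\,,\qquad A_k=A\one_{(y_k,\infty)}\,,\qquad
\kappa_k=A''(y_k)=2a'(y_k)^2\,.
\]
Since $((a')^2-ya^2/4)'=-A/4$, we have $\kappa_k=\frac12\int A_k\,\dd y$. The function $A$ is
bounded and is not integrable at $-\infty$. Therefore
\begin{equation}\label{eq:kappa}
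\|A_k\|/\kappa_k\leq C\kappa_k^{-1/2}\to0\qquad\text{as }k\to\infty\,.
\end{equation}
If $g=\sum_kc_kA\one_{I_k}$, then $g\in C^1$ and $g''$ jumps at the points $y_k$. With
$\boldsymbol\delta_y$ denoting the Dirac mass,
\begin{equation}\label{eq:Lg}
Lg=\sum_k(c_k-c_{k+1})\kappa_k\boldsymbol\delta_{y_k}\,.
\end{equation}
We define the closed cone
\[
\K=\Big\{g=\sum_kc_kA\one_{I_k}\in L^2(\R)\ :\ c_1\geq c_2\geq\dots\geq0\Big\}\,.
\]
Its elements satisfy $Lg\geq0$. After the change of variable $z=4^{-1/3}y$, the squares of its
elements of norm one are exactly the Airy profiles.

Finally, let $\xi$ be a primitive of $1/A$ on $I_k$. It maps $I_k$ onto $\R$, and
$\pa_\xi=A\pa_y$. Using $\Phi[A]=0$ we compute on $I_k$
\begin{equation}\label{eq:fluxh}
\Phi[Ah]=A^2\big(2hh''-(h')^2\big)+2AA'hh'=(h^2)_{\xi\xi}-3h_\xi^2\,.
\end{equation}

\section{Well-posedness of nonnegative weak solutions on the line}\label{sec:wp}

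\begin{definition}
Let $\eps\geq0$. A curve $v\in C([0,\infty);L^2_+)$ is an \emph{$\eps$-supersolution} if
\begin{equation}\label{eq:super}
\pa_tv+v'''+\eps(\pa_x^2-b)^2v\geq0\quad\text{in }\mathcal D'((0,\infty)\times\R)
\quad\text{for every }b\in\R\,.
\end{equation}
It is an \emph{$\eps$-solution} if in addition $\|v(t)\|$ is constant.
\end{definition}
The case $\eps=0$ is the obstacle problem mentioned in the introduction. Since the inequalities
\eqref{eq:super} are linear, a sum of $\eps$-supersolutions is an $\eps$-supersolution.

\subsection{Comparison of solutions}
\begin{lemma}\label{lem:comp}
Let $v$ be an $\eps_1$-supersolution, $w$ an $\eps_2$-supersolution, and
$\theta=|\sqrt{\eps_1}-\sqrt{\eps_2}|$.
\begin{enumerate}[\rm(a)]
\item If $\theta=0$, then $\la v(t),w(t)\ra$ is nondecreasing. Consequently the distance between
two $\eps$-solutions is nonincreasing, and so is $\|v'(t)\|\in[0,\infty]$ for an
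$\eps$-solution $v$.
\item If $v$ and $w$ are solutions with initial data in $H^1$, then
\begin{equation}\label{eq:comp1}
\|v(t)-w(t)\|^2\leq\|v(0)-w(0)\|^2+4\theta\sqrt t\,\|v'(0)\|\,\|w'(0)\|\,.
\end{equation}
If moreover $v,w\in L^2(0,t;H^2)$, then
\begin{equation}\label{eq:comp2}
\|v(t)-w(t)\|^2\leq\|v(0)-w(0)\|^2+2\theta^2\int_0^t\la v'',w''\ra\,\dd t'\,.
\end{equation}
\item If $\eps_1=0$, and $\tilde w\in C([0,\infty);L^2_+)$ satisfies
$\pa_t\tilde w+\tilde w'''\geq p$ with $p\in C([0,\infty);L^2)$, then
$\frac{\dd}{\dd t}\la v,\tilde w\ra\geq\la v,p\ra$ in the sense of distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V,W$ be obtained from $v,w$ by applying the heat semigroup $G_r=e^{r\pa_x^2}$ in space and
a nonnegative mollifier in time. They are smooth in time with values in every $H^m$, and they
satisfy \eqref{eq:super} pointwise. At a given time each of them is either positive everywhere or
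identically zero. If both are positive, we optimize in $b$ at each point and obtain
\begin{align*}
W(\pa_tV+V'''+\eps_1V'''')+V(\pa_tW+W'''+\eps_2W'''')
&\geq\eps_1(V'')^2\frac WV+\eps_2(W'')^2\frac VW\\
&\geq2\sqrt{\eps_1\eps_2}\,V''W''\,.
\end{align*}
If one of them is zero, the choice $b=0$ gives the same final bound. We integrate in space and
time and remove the mollification in time. For $t_1<t_2$ this yields
\begin{equation}\label{eq:comp0}
\la G_rv,G_rw\ra\Big|_{t_1}^{t_2}\geq-\theta^2\int_{t_1}^{t_2}\la(G_rv)'',(G_rw)''\ra\,\dd t\,.
\end{equation}
Letting $r\downarrow0$ proves the first claim in (a). Since solutions have constant norm, it also
proves the contraction property and \eqref{eq:comp2}. Comparing a solution with its translates in
$x$ shows that $\|v'(t)\|$ is nonincreasing.

By Plancherel's theorem,
\[
|\la G_rv,G_rw\ra-\la v,w\ra|\leq2r\|v'\|\|w'\|\,,\qquad
|\la(G_rv)'',(G_rw)''\ra|\leq\frac1{4r}\|v'\|\|w'\|\,.
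\]
Inserting these bounds in \eqref{eq:comp0} with $4r=\theta\sqrt t$ gives \eqref{eq:comp1}. For (c)
repeat the first computation with $\eps_1=\eps_2=0$, keeping the right hand side $p$.
\end{proof}

\subsection{Construction of solutions --- proof of Theorem \ref{tm:exist}}
Theorem \ref{tm:exist} follows from Lemma \ref{lem:comp}(a) and the case $\eps=1$ of the next
statement.

\begin{proposition}\label{prop:exist}
For $\eps\geq0$ and $v_0\in L^2_+$ there is a unique $\eps$-solution $v(t)=S_\eps(t)v_0$ with
$v(0)=v_0$. If $\eps>0$, then for $t>0$ and $0\leq t_1<t_2$
\begin{gather}
\|v'(t_2)\|^2+\frac\eps3\int_{t_1}^{t_2}\|v'''\|^2\,\dd t\leq\|v'(t_1)\|^2\,,\qquad
\|v'(t)\|^2\leq\frac{2\|v_0\|^2}{\sqrt{\eps t}}\,,\label{eq:fisher}\\
\pa_t(v^2)+\big((v^2)''-3(v')^2\big)'+\eps\big((v^2)''-4(v')^2\big)''=0
\quad\text{in }\mathcal D'((0,\infty)\times\R)\,.\label{eq:cons}
\end{gather}
\end{proposition}
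Uniqueness has been proved above. Existence is obtained in three steps, and $\eps>0$ until the
end of the last one.

\subsubsection{The implicit Euler step}
We claim that for $\tau>0$ and a smooth positive function $g$ on a circle, the equation
$v+\tau\B v=g$ has a smooth positive solution. We use the continuity method along
$g_\sigma=1-\sigma+\sigma g$, starting from $v=1$. With $q=v''/v$, the linearized operator
\[
\eta\mapsto\eta+\tau\eta'''+\tau\eps(\eta''''-2q\eta''+q^2\eta)
\]
is Fredholm of index zero from $H^4$ to $L^2$. Its quadratic form is
$\|\eta\|^2+\tau\eps\|\eta''-q\eta\|^2$, so it is invertible. Hence the set of $\sigma\in[0,1]$
for which a positive solution exists is open.

To see that it is closed, let $v_j$ be positive solutions for $\sigma_j\to\sigma$. Testing with
$v_j$ bounds $\|v_j\|$. Testing with $1$ then gives
$\tau\eps\int(v_j'')^2/v_j=\int(v_j-g_{\sigma_j})\leq C$. Thus $(1+\eps\pa_x)v_j'''$ is bounded in
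$L^1$, and $v_j$ is bounded in $W^{4,1}$. A subsequence converges in $C^2$ to some $v\geq0$ with
\[
v'''\in BV\,,\qquad\int v\geq\int g_\sigma>0\,,\qquad\int_{\{v>0\}}\frac{(v'')^2}v<\infty\,,
\]
and $v$ is a smooth solution on $\{v>0\}$. Suppose that $v$ has a zero, and let $x_0$ be the left
endpoint of a component of $\{v>0\}$. Then $v(x_0)=v'(x_0)=0$. Integrability of $(v'')^2/v$
forces first $v''(x_0)=0$ and then $v'''(x_0+)=0$. The function $H=vv''-(v')^2=v^2(\log v)''$
satisfies $H(x_0)=H'(x_0+)=0$ and
\[
\tau\eps H''=v\,(g_\sigma-v-\tau v''')>0
\]
in a right neighborhood of $x_0$. So $\log v$ is convex there, which contradicts
$\log v(x_0+)=-\infty$. This proves the claim.

\subsubsection{The continuous time limit}
Let $v_0=z^4$ with $z\in C_c^\infty(\R)$. For large $n$ we consider $v^0=v_0+1/n$ on the circle
$[-n,n)$, put $\tau=1/n$, and solve $v^{j+1}+\tau\B v^{j+1}=v^j$. Since
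$v_0''=z^2(4zz''+12(z')^2)$, the norm $\|\B v^0\|$ is bounded independently of $n$. Lemma
\ref{lem:formal} gives $\|v^{j}\|\leq\|v^0\|$ and
\[
\|v^{j+1}-v^j\|\leq\tau\|\B v^0\|\,,\qquad
\|(v^{j+1})'\|^2+\frac{\eps\tau}3\|(v^{j+1})'''\|^2\leq\|(v^j)'\|^2\,.
\]
By the Arzel\`a-Ascoli theorem and interpolation, a subsequence of the piecewise constant
interpolants converges locally uniformly on $[0,\infty)\times\R$, and their first space
derivatives converge in $L^2_{\rm loc}$. The limit $v$ is Lipschitz continuous with values in
$L^2_+$, has $v(0)=v_0$, and satisfies the first inequality in \eqref{eq:fisher} with $t_1=0$.
The difference quotients in time converge weakly in $L^2_{\rm loc}$ to $\pa_tv$.

By the second formula in \eqref{eq:sqrt} the approximations satisfy the time discrete form of the
linear inequalities \eqref{eq:super}, so $v$ is a supersolution. Multiplying the scheme by
$2v^{j+1}$ and passing to the limit gives \eqref{eq:cons}. Testing \eqref{eq:cons} with a cutoff
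$\zeta(x/R)$ and letting $R\to\infty$ shows that $\|v(t)\|$ is constant.

\subsubsection{General data and the case $\eps=0$}
The functions $z^4$ are dense in $H^1\cap L^2_+$: for $0\leq\phi\in C_c^\infty$ take
$z=\zeta\,(\phi+1/n)^{1/4}$ with $\zeta\in C_c^\infty$ equal to $1$ on $\supp\phi$. By contraction
and lower semicontinuity we obtain solutions for all data in $H^1\cap L^2_+$, which satisfy the
first inequality in \eqref{eq:fisher} with $t_1=0$. Uniqueness allows us to restart at any $t_1$.
The second inequality in \eqref{eq:fisher} follows from the first and from
$\|v'\|^6\leq\|v\|^4\|v'''\|^2$. A further approximation extends all this to $v_0\in L^2_+$. In
both approximations \eqref{eq:cons} is preserved, because by \eqref{eq:fisher} and interpolation
the solutions converge in $L^2_{\rm loc}((0,\infty);H^1)$.

Finally, for $v_0\in H^1\cap L^2_+$ inequality \eqref{eq:comp1} shows that $S_\eps(t)v_0$
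converges in $L^2$ as $\eps\downarrow0$, locally uniformly in $t$. The limit is a $0$-solution.
General data are again reached by contraction. \qed

\medskip
By uniqueness, $S_\eps$ is a positively homogeneous semigroup with the scaling property
\begin{equation}\label{eq:scaling}
D_\Lambda S_\eps(\Lambda^3t)=S_{\eps/\Lambda}(t)D_\Lambda\,,\qquad\Lambda>0\,.
\end{equation}

\section{Long time behavior of the obstacle problem}\label{sec:airy}

For $\eps=0$ the problem is autonomous in the variables \eqref{eq:ss}. The curve
\[
f(s)=\Sigma(s)f_0:=D_{e^s}S_0\big((e^{3s}-1)/3\big)f_0
\]
is the unique element of $C([0,\infty);L^2_+)$ with $f(0)=f_0$, constant norm and $f_s+Lf\geq0$.
Hence $\Sigma$ is a contraction semigroup on $L^2_+$. It preserves $H^1$, and it fixes every
element of $\K$.

\subsection{Regular trajectories}
\begin{lemma}\label{lem:lip}
Let $g\in\K\cap H^1$ and $0\leq\phi\in C_c^\infty$ have disjoint supports, where $g=0$ is allowed.
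Then $s\mapsto\Sigma(s)(g+\phi)$ is Lipschitz continuous in $L^2$ with constant $\|L\phi\|$.
\end{lemma}
\begin{proof}
The function $f_0=g+\phi$ satisfies $Lf_0\geq L\phi$ and $\la f_0,L\phi\ra=0$. Lemma
\ref{lem:comp}(c), written in the variables \eqref{eq:ss}, gives
$\frac{\dd}{\dd s}\la f,f_0\ra\geq\la f-f_0,L\phi\ra$. Since $\|f\|=\|f_0\|$, it follows that
\[
\frac12\|f(s)-f_0\|^2\leq\|L\phi\|\int_0^s\|f-f_0\|\,\dd s'\,.
\]
Thus $\|f(s)-f_0\|\leq s\|L\phi\|$, and contraction propagates this bound to later times.
\end{proof}

We call $(f,\gamma)\in(H^1\cap L^2_+)\times L^2$ an \emph{admissible pair} if $\la f,\gamma\ra=0$
and $\mu:=\gamma+Lf$ is a nonnegative measure. Along a trajectory from Lemma \ref{lem:lip}, the
pair $(f,f_s)$ is admissible at every point of differentiability, hence for a.e.~$s$.

\begin{lemma}\label{lem:pair}
An admissible pair has the following properties.
\begin{enumerate}[\rm(a)]
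\item On every bounded interval $J$ we have $f''\in BV(J)$ and
\[
\mu(J)+\|f\|_{W^{2,\infty}(J)}\leq C_J(\|f\|+\|\gamma\|)\,.
\]
\item $f=0$ on $\supp\mu$. The flux $\Phi[f]$ agrees a.e.~with the continuous function
\[
\Phi(y)=-2\int_{-\infty}^yf\gamma\,\dd y'\,,
\]
and $\Phi$ vanishes at every zero of $f$.
\item $\la\gamma,A_k\ra=\kappa_kf(y_k)+\int A_k\,\dd\mu$ for every $k\geq1$.
\item $-\Phi(y)\leq2\sqrt\pi\,\|\gamma\|\,f(y)$ for every $y\leq-1-\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Testing $\mu=\gamma+Lf$ with a cutoff bounds $\mu(J)$. Since $(f''-yf)'=\mu-\gamma-f/2$, this
bounds the variation of $f''-yf$ on $J$. The integral of $f''-yf$ against a fixed bump function is
bounded by $C\|f\|$. Hence $f''-yf$ is bounded on $J$, and the claim follows.

(b) By \eqref{eq:flux}, the function $N=\Phi[f]+2\int_{-\infty}^yf\gamma$ satisfies
$N'=2f\mu\geq0$. Take $0\leq\psi\in C_c^\infty((1,2))$ with integral one, and integrate $N$
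against $R^{-1}\psi(\pm y/R)$. The second expression for $\Phi[f]$ in \eqref{eq:flux}, together
with $f\in H^1$ and $\la f,\gamma\ra=0$, shows that both averages tend to zero as $R\to\infty$.
So $N=0$ and $f\mu=0$. At a zero of $f$ we also have $f'=0$, and $f''$ is locally bounded.
Therefore $\Phi$ vanishes there.

(c) Both $f$ and $A_k$ are $C^1$ with second derivatives in $BV_{\rm loc}$, and $A$ decays rapidly
with all derivatives at $+\infty$. So we may test $\mu=\gamma+Lf$ with $A_k$ and integrate by
parts. It remains to use $LA_k=\kappa_k\boldsymbol\delta_{y_k}$.

(d) Let $\bar y\leq-1-\pi$ with $\Phi(\bar y)<0$, and let $J$ be the component of $\{\Phi<0\}$
containing $\bar y$. By (b), $z=\sqrt f$ is positive on $J$. By \eqref{eq:fluxz},
\[
z''+\tfrac14z<0\qquad\text{a.e.~on }J\cap(-\infty,-1]\,.
\]
Choose the sign so that $Z(r)=z(\bar y\pm r)$ has $Z'(0)\leq0$. If $\bar y\pm r\in J$ for all
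$r\in[0,\pi]$, then
\[
0>\int_0^\pi\big(Z''+\tfrac14Z\big)\cos(r/2)\,\dd r=\tfrac12Z(\pi)-Z'(0)>0\,,
\]
which is absurd. So there is a first $r_*\in(0,\pi]$ with $\Phi(\bar y\pm r_*)=0$. On $[0,r_*)$
the function $Z$ is concave, hence nonincreasing. Thus $f\leq f(\bar y)$ between $\bar y$ and
$\bar y\pm r_*$. Integrating $\Phi'=-2f\gamma$ over this interval proves the claim.
\end{proof}

\subsection{Convergence to a self-similar solution}
As in the classical theory of contraction semigroups \cite{DaSl73}, it suffices to show that an
orbit is precompact and that its closure contains a fixed point.

\begin{theorem}\label{tm:airy}
For every $f_0\in L^2_+$ the limit $\Omega_0f_0=\lim_{s\to\infty}\Sigma(s)f_0$ exists in $L^2$
and belongs to $\K$.
\end{theorem}
\begin{proof}
Since $\Sigma$ is a contraction semigroup and $\K$ is a closed cone, we may assume that
$f_0\in C_c^\infty$ and $\|f_0\|=1$. Then $\|f_s\|\leq M:=\|Lf_0\|$.

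\emph{Step 1: the left tail.} By Lemma \ref{lem:pair}(c),
$\frac{\dd}{\dd s}\la f,A_k\ra\geq\kappa_kf(s,y_k)$. Since $0\leq\la f,A_k\ra\leq\|A_k\|$,
\begin{equation}\label{eq:trace}
\int_0^\infty f(s,y_k)\,\dd s\leq\frac{\|A_k\|}{\kappa_k}\,.
\end{equation}
By Lemma \ref{lem:pair}(b),
\begin{equation}\label{eq:mass}
\frac{\dd}{\dd s}\int_{-\infty}^yf^2\,\dd y'=-\Phi(s,y)\,.
\end{equation}
Together with Lemma \ref{lem:pair}(d) this gives, for large $k$,
\[
\sup_{s\geq0}\int_{-\infty}^{y_k}f(s)^2\,\dd y\leq\int_{-\infty}^{y_k}f_0^2\,\dd y
+2\sqrt\pi\,M\,\frac{\|A_k\|}{\kappa_k}\,.
\]
The right hand side tends to zero as $k\to\infty$ by \eqref{eq:kappa}.

\emph{Step 2: the right tail.} We use an increasing weight, as in Kato's smoothing estimate
\cite{Kat83}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$
on $[2,\infty)$. Fix $\bar s,R>0$ and put $\psi(s,y)=\chi(e^{s-\bar s}y/R)$, so that
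$\psi_s=y\psi'$. By \eqref{eq:flux},
\[
\frac{\dd}{\dd s}\int\psi f^2=\int\psi_sf^2+\int\psi'\Phi
=\int\psi'''f^2-3\int\psi'(f')^2\leq Ce^{3(s-\bar s)}R^{-3}\,.
\]
Hence $\int_{2R}^\infty f(\bar s)^2\leq\int_R^\infty f_0^2+CR^{-3}$. By the two tail bounds and
Lemma \ref{lem:pair}(a), the orbit is precompact in $L^2$.

\emph{Step 3: time averages.} Let $[\,\cdot\,]_T$ denote the average over $s\in(0,T)$. By Lemma
\ref{lem:pair}(a), there is a sequence $T\to\infty$ along which $[f^2]_T$ converges locally
uniformly to a continuous function $\rho\geq0$ with $\int\rho\leq1$. By \eqref{eq:trace},
$\rho(y_k)=0$ for all $k\geq1$. By \eqref{eq:mass}, $|[\Phi]_T|\leq1/T$.

Fix $k$, and on $I_k$ put $h=f/A$, $Q_T=[h^2]_T$ and $Q=\rho/A^2$. Formula \eqref{eq:fluxh} and
the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:QT}
\pa_\xi^2Q_T=3[h_\xi^2]_T+[\Phi]_T\,,\qquad(\pa_\xi Q_T)^2\leq4Q_T[h_\xi^2]_T\,.
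\end{equation}
Consequently, for $\eta>0$,
\[
\pa_\xi^2(Q_T+\eta)^{1/4}
=\frac14(Q_T+\eta)^{-3/4}\Big(\pa_\xi^2Q_T-\frac34\,\frac{(\pa_\xi Q_T)^2}{Q_T+\eta}\Big)
\geq-\frac1{4\eta^{3/4}T}\,.
\]
Letting $T\to\infty$ and then $\eta\downarrow0$, we see that $Q^{1/4}$ is a convex function of
$\xi\in\R$.

Now $Q^{1/4}/|\xi|=\rho^{1/4}/|a\xi|$, and $a\xi$ is a solution of $z''=yz/4$ which is linearly
independent of $a$. So $|a\xi|$ has a nonzero limit at each finite endpoint of $I_k$, where $\rho$
vanishes. For $k=1$ it tends to infinity as $y\to+\infty$, while $\liminf\rho=0$. In all cases
\[
\liminf_{\xi\to\pm\infty}\,Q^{1/4}/|\xi|=0\,.
\]
A convex function on $\R$ with this property is constant. Hence $\pa_\xi^2Q_T\to0$ in the sense of
distributions, and \eqref{eq:QT} yields
\begin{equation}\label{eq:flat}
\Big[\int_J\big|(f/A)'\big|^2\,\dd y\Big]_T\to0\qquad
\text{for every compact }J\subset\R\setminus\{y_1,y_2,\dots\}\,.
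\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:flat} we can choose points of differentiability $s_n$ such
that $(f(s_n)/A)'\to0$ in $L^2_{\rm loc}(I_k)$ for every $k$. Along a subsequence, $f(s_n)\to g$
strongly and $f_s(s_n)\rightharpoonup\gamma$ weakly in $L^2$. Then $g=\sum_kc_kA\one_{I_k}$ with
$c_k\geq0$, and $\gamma+Lg\geq0$. The atoms of this measure are nonnegative, so \eqref{eq:Lg}
gives $c_k\geq c_{k+1}$. Thus $g\in\K$. The distance $\|f(s)-g\|$ is nonincreasing and has infimum
zero, so $f(s)\to g$.
\end{proof}

The map $\Omega_0$ is $1$-Lipschitz and equals the identity on $\K$. By strong continuity of the
dilations and by \eqref{eq:scaling}, for all $T\geq0$ and $\Lambda>0$,
\begin{equation}\label{eq:Omega0}
\Omega_0f_0=\lim_{t\to\infty}D_{\lambda(t)}S_0(t-T)f_0\,,\qquad
\Omega_0S_0(T)=\Omega_0D_\Lambda=\Omega_0\,.
\end{equation}

\subsection{The edge of a profile as a barrier}
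The next result shows that a profile with finitely many humps cannot absorb a small mass placed
beyond its edge.

\begin{proposition}\label{prop:barrier}
Let $g\in\K$ have coefficients $c_k>0=c_{k+1}$, and let $0\leq\phi\in C_c^\infty((-\infty,0))$
with $\|\phi\|=1$. There are $\eta_0,R_0>0$ such that
\[
\int_{-\infty}^{y_k}\big(\Omega_0(g+\eta D_{1/R}\phi)\big)^2\,\dd y\geq\frac{\eta^2}2
\qquad\text{for all }0<\eta\leq\eta_0\,,\ R\geq R_0\,.
\]
\end{proposition}
\begin{proof}
Choose $R_0\geq1$ so that $\supp D_{1/R}\phi\subset(-\infty,y_k)$ for $R\geq R_0$, and let
$f(s)=\Sigma(s)(g+\eta D_{1/R}\phi)$. Below, constants do not depend on $\eta$, $R$ or $s$, and
$o(1)$ refers to $\eta\to0$, uniformly in $R$ and a.e.~$s$. Contraction and Lemma \ref{lem:lip}
give
\begin{equation}\label{eq:close}
\|f-g\|+\|f_s\|\leq C\eta\,.
\end{equation}
We have $\la f(0),g\ra=\|g\|^2$ and $2\la f(s),g\ra\leq\|f\|^2+\|g\|^2=2\|g\|^2+\eta^2$. Moreover
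$g=\sum_{j\leq k}(c_j-c_{j+1})A_j$, and each $\la f,A_j\ra$ is nondecreasing. By Lemma
\ref{lem:pair}(c) it follows that
\begin{equation}\label{eq:beta}
\int_0^\infty\beta(s)\,\dd s\leq\frac{\eta^2}{2c_k}\,,\qquad\text{where}\quad
\beta=\kappa_kf(y_k)+\int A_k\,\dd\mu\,,\quad\mu=f_s+Lf\,.
\end{equation}

Fix $J=[y_k-r,y_k+r]$ containing no other $y_j$, and put $\sigma=c_k\kappa_k$. By
\eqref{eq:close} the nonnegative measures $\mu$ converge to $Lg$ in the sense of distributions as
$\eta\to0$. So $\mu(J)=\sigma+o(1)$, and $\mu(J')=o(1)$ for each compact
$J'\subset J\setminus\{y_k\}$. We claim that for small $\eta$ and a.e.~$s$
\begin{equation}\label{eq:zero}
f(s)\text{ has a zero }Y\in J\text{ with }|Y-y_k|^2\leq C\beta(s)\,.
\end{equation}

Suppose first that $\mu((y_k,y_k+r])\geq\sigma/3$. Let $Y$ be the smallest point of $\supp\mu$ in
$[y_k,y_k+r]$. Then $f(Y)=0$. Since $A\geq c(y-y_k)^2$ on $J$ for some $c>0$, we obtain
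$\beta\geq c(Y-y_k)^2\sigma/3$.

Otherwise $\mu(J^-)\geq\sigma/2$, where $J^-=[y_k-r,y_k]$. Let $Y$ be the largest point of
$\supp\mu$ in $J^-$, so that $f(Y)=f'(Y)=0$. Almost everywhere on $J^-$ we can write
\[
f''(y)=\mu([y_k-r,y])+e(y)\,,\qquad e'=yf'+\tfrac12f-f_s\,.
\]
Since $g=0$ on $J^-$, estimate \eqref{eq:close}, Lemma \ref{lem:pair}(a) and interpolation give
$\|f\|_{C^1(J^-)}=o(1)$. Hence $\|e'\|_{L^2(J^-)}=o(1)$. Testing the formula for $f''$ with a fixed
bump function supported in the interior of $J^-$ shows that a weighted mean of $e$ is $o(1)$. So
$e=o(1)$ uniformly on $J^-$. Therefore $f''\geq\sigma/4$ on $(Y,y_k)$, and
$\beta\geq\kappa_kf(y_k)\geq\kappa_k\sigma(y_k-Y)^2/8$. This proves \eqref{eq:zero}.

Between $Y$ and $y_k$ we have $f\leq C|Y-y_k|^2\leq C\beta$ by Lemma \ref{lem:pair}(a). Since
$\Phi(Y)=0$ and $\Phi'=-2ff_s$, it follows that $|\Phi(s,y_k)|\leq C\eta\beta(s)$. By
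\eqref{eq:mass} and \eqref{eq:beta},
\[
\int_{-\infty}^{y_k}f(s)^2\,\dd y\geq\eta^2-C\eta^3\qquad\text{for all }s\geq0\,.
\]
It remains to take $\eta_0$ small and let $s\to\infty$.
\end{proof}

\section{Long time behavior of weak solutions}\label{sec:ltb}

In this section $\eps=1$. By \eqref{eq:comp1}, replacing $S_1$ with $S_0$ on the time interval
$[T,2T]$ causes an error of at most $2T^{1/4}\|v'(T)\|$. The decay in \eqref{eq:fisher} only shows
that this error is bounded, so our first task is to improve it.

\subsection{Decay of the Fisher information}
The parameter $\Lambda$ below is needed only for Theorem \ref{tm:nonuniv}.

\begin{proposition}\label{prop:decay}
Let $M,\Lambda\geq1$, and let $0\leq v_0\in C_c^\infty(\R)$ satisfy
\begin{equation}\label{eq:data}
\|v_0\|+\|v_0'\|+\|xv_0'\|\leq M\,,\qquad\int|x|v_0^2\,\dd x\leq M\Lambda\,.
\end{equation}
Then $v(t)=S_1(t)v_0$ satisfies, with $C$ depending only on $M$,
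\[
\|v'(t)\|^2\leq Ct^{-2/3}\big(\Lambda^{1/3}+(\log t)^{3/2}\big)\qquad\text{for }t\geq\Lambda^2\,.
\]
\end{proposition}
\begin{proof}
Let $f$ be given by \eqref{eq:ss}.

\emph{Step 1: a bound on $f_s$.} This is an estimate for the scaling vector field, a standard
tool for equations of KdV type (see e.g.~\cite{HaNa99}). For $h>0$ the curve
$w(t)=D_{e^h}v(e^{3h}t)$ is an $e^{-h}$-solution by \eqref{eq:scaling}. We have
\[
\|f(s+h)-f(s)\|=\|w(t)-v(t)\|\,,\qquad\|w(0)-v_0\|\leq h\,\|xv_0'+\tfrac12v_0\|\,,
\]
and $\int_0^t\|w''\|^2=e^h\int_0^{e^{3h}t}\|v''\|^2$. We apply \eqref{eq:comp2} with
$\theta=1-e^{-h/2}\leq h/2$. It shows that $f$ is locally Lipschitz in $L^2$, with
\[
\|f_s\|^2\leq C+\frac12\int_0^t\|v''\|^2\,\dd t'\,.
\]
By \eqref{eq:fisher}, for every $T>0$,
\begin{equation}\label{eq:dyadic}
\sup_{[T,2T]}\|v'\|\leq CT^{-1/4}\,,\qquad\int_T^{2T}\|v'''\|\,\dd t\leq CT^{1/4}\,.
\end{equation}
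Since $\|v''\|^2\leq\|v'\|\|v'''\|$, each dyadic interval contributes at most $C$ to
$\int_0^t\|v''\|^2$. So does $(0,1)$, because $\|v_0'\|\leq M$. Hence
\begin{equation}\label{eq:fs}
\|f_s\|^2\leq C(1+s)\qquad\text{for a.e.~}s\geq0\,.
\end{equation}

\emph{Step 2: the outward flux.} Put $\nu=e^{-s}$. For a.e.~$s$ we have $f\in H^3$, and
\eqref{eq:cons} reads
\[
\Psi'=-2ff_s\,,\qquad\Psi=\Phi[f]+2\nu(ff'''-f'f'')\,.
\]
So $\Psi$ has an absolutely continuous representative with a limit at $-\infty$. This limit is
zero, because $\Psi/(1+|y|)$ is integrable. Therefore
\begin{equation}\label{eq:mass2}
\frac{\dd}{\dd s}\int_{-\infty}^yf^2\,\dd y'=-\Psi(s,y)\,.
\end{equation}
Let $E=(|f|+|f'|)(|f'|+|f''|+|f'''|)+(f'')^2$. We claim that for every closed interval
$I\subset(-\infty,-1]$ of length $8$,
\begin{equation}\label{eq:sturm}
\Gamma:=-\max_I\Psi\leq C\nu\int_IE\,\dd y\,.
\end{equation}
Put $P=2ff''-(f')^2+f^2$ and $G=2f'(f''+f)$. Then $P'=2f(f'''+f')$. Since $-y\geq1$ on $I$,
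\[
P+\nu P'-\nu G\leq\Psi\leq-\Gamma\quad\text{a.e.~on }I\,,\qquad\text{and}\qquad
\max_I|G|+\int_I|P'|\leq C\int_IE\,.
\]
If $\Gamma\leq2\nu\max_I|G|$, we are done. Otherwise $P+\nu P'\leq-\Gamma/2<0$ on $I$, so that
$e^{y/\nu}P$ is decreasing there.

Let $I'$ be the rightmost closed subinterval of $I$ of length $2\pi$. It contains a point where
$P\geq0$. Indeed, $P$ vanishes at the zeros of $f$. So if $P<0$ on $I'$, then $z=\sqrt f$ is
positive on $I'$ and satisfies $z''+z/4=P/(4z^3)<0$. This is impossible, since the integral of
$(z''+z/4)\sin((y-\min I')/2)$ over $I'$ equals the mean of the two boundary values of $z$.

It follows that $P\geq0$ on the leftmost subinterval of $I$ of length one. There
$\nu P'\leq-\Gamma/2$. Hence $\Gamma\leq2\nu\int_I|P'|$, and \eqref{eq:sturm} is proved.

On $I$ we now have $\Psi_-\leq2\int_I|ff_s|+C\nu\int_IE$. Summing over a partition of
$(-\infty,-1]$ into such intervals and interpolating, we obtain
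\[
\int_{-\infty}^{-1}\Psi_-\,\dd y\leq C\|f_s\|+C\nu\,(1+\|f'\|)(1+\|f'''\|)\,.
\]
In the original variables
\[
\nu\,(1+\|f'\|)(1+\|f'''\|)\,\dd s=(\lambda^{-1}+\|v'\|)(\lambda^{-3}+\|v'''\|)\,\dd t\,.
\]
By \eqref{eq:dyadic}, the integral of this expression over $t\in[T,2T]$ is bounded uniformly in
$T\geq1/3$. Together with \eqref{eq:fs} this gives
\begin{equation}\label{eq:outflux}
\int_0^s\!\!\int_{-\infty}^{-1}\Psi_-\,\dd y\,\dd s'\leq C(1+s)^{3/2}\,.
\end{equation}

\emph{Step 3: first moments.} If $\psi$ is smooth with bounded derivatives of orders one to four,
then \eqref{eq:cons} implies
\[
\frac{\dd}{\dd t}\int\psi v^2=\int(\psi'''-\psi'''')v^2+\int(4\psi''-3\psi')(v')^2\,.
\]
This is justified by a cutoff, first for $\psi=\sqrt{1+x^2}$, which shows that the first moment
stays finite. The choice $\psi=x$ gives the drift identity (cf.~\cite[Section 3]{BGT15})
\begin{equation}\label{eq:drift}
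3\int_0^t\|v'\|^2\,\dd t'=\int xv_0^2+\int x_-v(t)^2-\int x_+v(t)^2\,.
\end{equation}
Next fix $t\geq1$ and take $\psi=r\log(1+e^{x/r})$ with $r=2t^{1/3}$. Then
$x_+\leq\psi\leq x_++r$, $4\psi''\leq3\psi'$ and $|\psi'''|+|\psi''''|\leq Cr^{-2}$. Hence
$\int x_+v(t)^2\leq C(\Lambda+t^{1/3})$. By \eqref{eq:drift} and \eqref{eq:fisher} we deduce the
rough bound $\int x_-v(t)^2\leq C(\Lambda+t^{1/2})$. At $t=\Lambda^2$ it says that
$\int y_-f^2\leq C\Lambda^{1/3}$.

Starting from this time, we integrate \eqref{eq:mass2} in $s$ and over $y<-1$, and use
\eqref{eq:outflux}. For $t\geq\Lambda^2$ this gives
\[
\frac1{\lambda(t)}\int x_-v(t)^2=\int y_-f(s)^2\leq C\big(\Lambda^{1/3}+(1+s)^{3/2}\big)\,.
\]
Since $\|v'\|$ is nonincreasing, \eqref{eq:drift} yields
$3t\|v'(t)\|^2\leq M\Lambda+\int x_-v(t)^2$. As $\Lambda\leq t^{1/3}\Lambda^{1/3}$, the proposition
follows.
\end{proof}

\subsection{Convergence to an Airy profile --- proof of Theorem \ref{tm:main}}
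We show that for every $v_0\in L^2_+$ the limit
\begin{equation}\label{eq:Omega}
\Omega v_0:=\lim_{t\to\infty}D_{\lambda(t)}S_1(t)v_0
\end{equation}
exists in $L^2$ and belongs to $\K$. By contraction it suffices to consider $v_0\in C_c^\infty$.
Then \eqref{eq:data} holds for some $M$ and $\Lambda$. Let $T\geq\Lambda^2$ and $T_j=2^jT$. By
\eqref{eq:comp1},
\[
\|v(t)-S_0(t-T_j)v(T_j)\|\leq2T_j^{1/4}\|v'(T_j)\|\qquad\text{for }T_j\leq t\leq T_{j+1}\,.
\]
Since $S_0$ is a contraction semigroup, these errors at most add up. Proposition
\ref{prop:decay} gives
\begin{equation}\label{eq:shadow}
\sup_{t\geq T}\|v(t)-S_0(t-T)v(T)\|\leq
\omega(T,\Lambda):=CT^{-1/12}\big(\Lambda^{1/6}+(\log T)^{3/4}\big)\,,
\end{equation}
where $C$ depends only on $M$. By \eqref{eq:Omega0},
\[
\limsup_{t\to\infty}\|D_{\lambda(t)}v(t)-\Omega_0v(T)\|\leq\omega(T,\Lambda)\,.
\]
The right hand side tends to zero as $T\to\infty$. So $D_{\lambda(t)}v(t)$ is Cauchy in $L^2$, and
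its limit satisfies
\begin{equation}\label{eq:OmegaOmega}
\|\Omega v_0-\Omega_0v(T)\|\leq\omega(T,\Lambda)\qquad\text{for }T\geq\Lambda^2\,.
\end{equation}
Since $\Omega_0v(T)\in\K$ and $\K$ is closed, $\Omega v_0\in\K$.

The convergence in \eqref{eq:Omega} is strong, so $\|\Omega v_0\|=\|v_0\|$. Squaring and using
$\|f^2-g^2\|_{L^1}\leq\|f-g\|\|f+g\|$, we obtain Theorem \ref{tm:main} after returning to the
variables of \eqref{eq:dlss}. \qed

\subsection{Dependence on the initial datum --- proof of Theorem \ref{tm:nonuniv}}
The map $\Omega$ is $1$-Lipschitz and positively homogeneous, as a limit of such maps. Below we
write $\phi_\Lambda=D_{1/\Lambda}\phi$. If $v_0,\phi\in C_c^\infty$ are nonnegative, then
$v_0+\phi_\Lambda$ satisfies \eqref{eq:data} with $M$ independent of $\Lambda\geq1$. We always take
$T=\Lambda^{5/2}$, so that $\omega(T,\Lambda)\to0$ as $\Lambda\to\infty$.

\subsubsection{Density of the range}
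Let $0\leq\phi\in C_c^\infty$. By \eqref{eq:comp1},
\[
\|S_1(T)\phi_\Lambda-S_0(T)\phi_\Lambda\|\leq2T^{1/4}\Lambda^{-1}\|\phi'\|\to0\,.
\]
By \eqref{eq:Omega0}, $\Omega_0S_0(T)\phi_\Lambda=\Omega_0\phi$. Thus \eqref{eq:OmegaOmega} gives
$\Omega\phi_\Lambda\to\Omega_0\phi$ as $\Lambda\to\infty$. Both sides are $1$-Lipschitz in $\phi$,
so the convergence holds for all $\phi\in L^2_+$. For $g\in\K$ it reads $\Omega g_\Lambda\to g$.
This proves (i).

\subsubsection{Adding a distant mass}
Let $v_0\in L^2_+$, $0\leq\phi\in C_c^\infty$ and $R=\Lambda/\lambda(T)=3^{-1/3}\Lambda^{1/6}$. We
claim that
\begin{equation}\label{eq:add}
\big\|\Omega(v_0+\phi_\Lambda)-\Omega_0(\Omega v_0+\phi_R)\big\|\to0
\qquad\text{as }\Lambda\to\infty\,.
\end{equation}
Both terms are $1$-Lipschitz in $v_0$, so we may assume $v_0\in C_c^\infty$. Let $p$, $q$ and $v$
be the $1$-solutions with data $v_0$, $\phi_\Lambda$ and $v_0+\phi_\Lambda$. By
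\eqref{eq:scaling}, \eqref{eq:comp1} and the continuity of $t\mapsto S_0(t)\phi$, we have
$D_\Lambda q(T)=S_{1/\Lambda}(\Lambda^{-1/2})\phi\to\phi$. Hence, in $L^2$,
\[
D_{\lambda(T)}p(T)=\Omega v_0+o(1)\,,\qquad D_{\lambda(T)}q(T)=\phi_R+o(1)\,.
\]
Since $\phi_R\rightharpoonup0$, it follows that $\la p(T),q(T)\ra\to0$.

The sum $w=p+q$ is a supersolution with $w(0)=v(0)$. Lemma \ref{lem:comp}(a) gives
$\la v(T),w(T)\ra\geq\|w(0)\|^2=\|v(T)\|^2$. Therefore
\[
\|v(T)-w(T)\|^2\leq\|w(T)\|^2-\|w(0)\|^2\leq2\la p(T),q(T)\ra\to0\,.
\]
So $D_{\lambda(T)}v(T)=\Omega v_0+\phi_R+o(1)$. Now \eqref{eq:add} follows from
\eqref{eq:OmegaOmega} and the dilation invariance of $\Omega_0$.

\subsubsection{Generic data}
Let $X=\{v_0\in L^2_+:\|v_0\|=1\}$, and let $O_k\subset X$ be the set of data for which the $k$-th
coefficient of $\Omega v_0$ is positive. It is open because $\Omega$ is continuous. Moreover
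$O_1=X$, because $\Omega v_0\neq0$ and the coefficients are nonincreasing. By induction it remains
to approximate a given $v_0\in O_k\setminus O_{k+1}$ by elements of $O_{k+1}$.

Apply Proposition \ref{prop:barrier} to $g=\Omega v_0$, with $\phi$ as in its statement, and fix
$0<\eta\leq\eta_0$. By \eqref{eq:add}, used for $\eta\phi$, the function
$\Omega(v_0+\eta\phi_\Lambda)$ does not vanish identically on $(-\infty,y_k)$ if $\Lambda$ is
large. Its coefficients are nonincreasing, so the $(k+1)$-st one is positive. By homogeneity,
\[
\frac{v_0+\eta\phi_\Lambda}{\|v_0+\eta\phi_\Lambda\|}\in O_{k+1}\,,
\]
and this datum is within distance $2\eta$ of $v_0$. This proves (ii). The last assertion of the
theorem follows from (ii) with $k=2$ and from Baire's theorem. \qed

\end{document}
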